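# KODAIRA–SPENCER GRAVITY AND THE HOMOTOPY LIE ALGEBRA OF 2D STRING THEORY

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the homotopy Lie algebra of closed $D=2$ string theory at the $SU(2)$ radius, including all higher products and both Liouville dressings. If the string field may depend polynomially on the Liouville zero mode, the answer is Kodaira–Spencer gravity on the ground ring cone minus its apex, twisted by a three-form flux that cannot be omitted. This establishes a corrected, tree level form of a proposal of Ghoshal and Vafa. In the usual space of conformal fields there is a similar description in one more dimension. It shows that the quadratic beta function $F\wedge F$ of Witten and Zwiebach is the only obstruction, to all orders, to turning on positively dressed moduli. With the zero mode included, these moduli and the cosmological constant are simultaneously exactly marginal.

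## 1. Introduction

String theory in $D=2$ is simple enough that one can hope to know its classical field equations completely. A natural place to look for them is the $SU(2)$ radius. There the states of ghost number zero form the ring of functions on the cone
$$Q:\quad a_1a_2-a_3a_4=0, \tag{1.1}$$
and a large diffeomorphism symmetry governs the cubic couplings of the discrete states [1,2].

Witten and Zwiebach [3] showed that the moduli with "plus" Liouville dressing make up a closed two-form $F$ on a four dimensional space $W$ over $Q$, with quadratic beta function $F\wedge F$. They left open whether this controls finite deformations. They also argued that genus zero amplitudes are the structure constants of a homotopy Lie algebra, but did not compute the higher ones at the $SU(2)$ point. That algebra was studied further in [4]. Closed string field theory [5] gives it a precise meaning, which we adopt.

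Lian and Zuckerman [6] determined the product and bracket on the BRST cohomology. Ghoshal and Vafa [7] proposed that the string field theory of the model is Kodaira–Spencer gravity [8] on the conifold. Lian and Zuckerman then compared the BRST cohomology with the cohomology of polyvector fields on $Q^\circ=Q\setminus\{0\}$ [9]. They found the rings only nearly isomorphic and the brackets different, and conjectured that a suitably deformed B-model would agree with the string. As for solutions, perturbations of the ground ring were studied at low order in [10], and a family containing the black hole was built from "minus" states in [11].

In this paper we find the whole algebra. In §2 we allow polynomials in the Liouville zero mode, and show that the closed string complex can be recovered from its restriction to $Q^\circ$. In §3 we define Kodaira–Spencer theory with a flux $\eta$ and state its equivalence with string field theory. The proof is in §4. In the new variables the nonpolynomial string field equations read
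$$(d+\eta\wedge)\rho=0, \tag{1.2}$$
where $\rho$ is a pure spinor close to the holomorphic volume form. The zero mode accounts for the first discrepancy found in [9], and the flux for the second.

In §5 we compute a higher product that no redefinition can remove. We then prove that $F\wedge F=0$ is the exact condition for a plus modulus to be integrable, and solve the equations with a cosmological constant. The limits of these results are discussed in §6. The appendix deals with string vertices.

## 2. The BRST Cohomology Away From The Apex

We use the conventions of [3]. Put $\chi_\pm=(\pm iX-\phi)/\sqrt2$, so that the only contraction is $\chi_+(z)\chi_-(0)\sim-\ln z$. The chiral BRST complex has momenta in the lattice generated by those of $e^{\chi_\pm}$. It contains the cocycles
$$x=(cb-\partial\chi_-)e^{\chi_+},\qquad y=(cb-\partial\chi_+)e^{\chi_-},\qquad \iota=c\,e^{-\chi_+-\chi_-}. \tag{2.1}$$
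Write $PV(U)$ for the algebraic polyvector fields on $U$. We need two facts about the chiral cohomology $H=H_+\oplus H_-$, from [3, §2] and [6, Theorem 3.2].

(a) As an algebra, $H_+=PV(\mathbb C^2)=\mathbb C[x,y,\partial_x,\partial_y]$. The space $H_-$ is an ideal preserved by $b_0$, and on the quotient $b_0$ is the divergence, up to sign. The class $b_0(\partial_x\partial_y)$ is a nonzero multiple of $\iota$.

(b) As an $H_+$-module, $H_-$ is the graded dual of $H_+$, with $\iota$ dual to $\partial_x\partial_y$.

Thus $H_-$ has the same momenta and ghost numbers as
$$N=(xy)^{-1}\,\mathbb C[x^{-1},y^{-1}]\otimes\Lambda(\partial_x,\partial_y), \tag{2.2}$$
where $(xy)^{-1}$ is given ghost number one. The four generators of $H_+$ act locally nilpotently on $H_-$. Their common kernel is spanned by $\iota\,\partial_x\partial_y$.

Let $V^\sharp$ be the tensor product of the left and right moving complexes, with primes marking right movers. The usual closed string complex $V\subset V^\sharp$ has equal Liouville momenta on the two sides. On the space $W$ with coordinates $x,y,x',y'$, this condition is invariance under
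$$S=x\partial_x+y\partial_y-x'\partial_{x'}-y'\partial_{y'}.$$
We fix the signs of the odd generators so that $b_0^-=b_0-\bar b_0$ is the divergence on $W$. An operator containing $e^{-\ell\phi/\sqrt2}$ is said to have weight $\ell$.

The ground ring generators are $a_1=xx'$, $a_2=yy'$, $a_3=xy'$ and $a_4=yx'$. For nonempty $I\subset\{1,2,3,4\}$ let $a_I=\prod_{i\in I}a_i$. Let $U_I$ be the set $a_I\ne0$, in $W$ or in $Q$ according to context. The four sets $U_i$ cover $Q^\circ$, and upstairs they cover $W^\circ=(\mathbb C^2\setminus0)\times(\mathbb C^2\setminus0)$. Inverting $a_I$ kills the minus states, so
$$H(V^\sharp)[a_I^{-1}]=PV(U_I),\qquad U_I\subset W^\circ. \tag{2.3}$$

### 2.1 The Liouville Zero Mode

Let $\widehat V=V[\phi]$ consist of states with polynomial dependence on the zero mode of $\phi$. The analogous extension of the critical string was studied in [12]. A factor of $\phi$ is a derivative with respect to the common left and right Liouville momentum. This defines the BRST operator $Q_B$, and all genus zero operations with one output, on $\widehat V$. By momentum conservation, $D=\partial/\partial\phi$ is a derivation of these operations. It is surjective, with kernel $V$.

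Filter $\widehat V$ by the degree in $\phi$. The resulting spectral sequence consists of $H(V)$-modules and begins with $H(V)[\phi]$. The state $Q_B\phi$ represents a nonzero multiple of $S$ [3, §4.4]. Hence the first differential is proportional to $S\wedge\partial/\partial\phi$.

Where $a_1\neq0$, use as coordinates $x$ and
$$z_1=a_1,\qquad z_2=a_3,\qquad z_3=a_4/a_1. \tag{2.4}$$
Then $S=x\partial_x$, and the volume form of $W$ is $\pm\, d\ln x\wedge\Omega$, where $\Omega=dz_1dz_2dz_3$ is the residue form on $Q$. The other charts are similar. The $S$-invariant polyvectors upstairs are therefore $PV(U_I)\otimes\Lambda(S)$, with $U_I\subset Q^\circ$. Localization is exact, so after inverting $a_I$ the spectral sequence collapses to
$$H(\widehat V)[a_I^{-1}]=PV(U_I),\qquad U_I\subset Q^\circ. \tag{2.5}$$
This is a quotient of $H(V)[a_I^{-1}]$. It follows that the product is the wedge product and that $b_0^-$ is the divergence for $\Omega$.

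### 2.2 Off-Shell Products

By a BV algebra we mean a differential graded commutative algebra with a second order operator $\Delta$ of ghost number $-1$, which squares to zero and anticommutes with the differential. Its bracket is
$$\{\alpha,\beta\}=\Delta(\alpha\beta)-(\Delta\alpha)\beta-(-1)^{|\alpha|}\alpha\Delta\beta.$$
An equivalence, written $\simeq$, is a chain of quasi-isomorphisms preserving ghost number and momentum.

Let $\mathfrak g(V)$ be the homotopy Lie algebra of classical closed string field theory [5], defined on the states annihilated by $b_0^-$ and $L_0-\bar L_0$. In the appendix we construct a BV algebra $A$, with the same cohomology, product and $b_0^-$ operator as $V$, such that
$$\mathfrak g(V)\simeq\big(A[[u]],\ Q_B+u\Delta,\ \{\,,\}\big). \tag{2.6}$$
Here $u$ has ghost number two, and power series are taken at fixed momentum and ghost number.

The construction is functorial. It also gives algebras $A^\sharp$ and $\widehat A$ for $V^\sharp$ and $\widehat V$, and a locally nilpotent derivation $D$ of $\widehat A$. Even cocycles can be inverted in these algebras, since $\Delta$ extends uniquely to a localization. The localized algebras have units.

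### 2.3 The Minus States And Locality

Say that $A$ is *local* for cocycles $f_1,\dots,f_r$ of ghost number zero if its map to the Čech complex
$$\bigoplus_iA[f_i^{-1}]\to\bigoplus_{i<j}A[(f_if_j)^{-1}]\to\cdots \tag{2.7}$$
is a quasi-isomorphism. Equivalently, its local cohomology supported at $f_1=\dots=f_r=0$ vanishes. This depends only on the cohomology classes of the $f_i$. We claim that *$A^\sharp$, $A$ and $\widehat A$ are local for $a_1,\dots,a_4$.*

Begin with $A^\sharp$ and the pair $x,y$, and call the Čech complex $\check C$. The Mayer–Vietoris sequence gives
$$0\to N\otimes H'\to H(\check C)\to H_+\otimes H'\to0,$$
where $H'$ is the right moving cohomology. The map $H\otimes H'\to H(\check C)$ induces the identity on $H_+\otimes H'$. We must show that its restriction
$$r:H_-\otimes H'\to N\otimes H'$$
is bijective.

Write $x\iota=Q_B\alpha$ and $y\iota=Q_B\beta$. Then
$$r(\iota)=\pm\Big(\frac\alpha x-\frac\beta y\Big)=\pm\frac{[y\alpha-x\beta]}{xy}. \tag{2.8}$$
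The numerator is a Massey product. On the world-sheet it has an extra term, the integral over a path of configurations from $y(x\iota)$ to $x(y\iota)$.

This product involves no ambiguity. The choices of $\alpha,\beta$ do not matter, because there is no ghost number zero cohomology at their momenta. Changing the path adds terms containing a bracket or a $\Delta$ of $x,y,\iota$, and these vanish in cohomology by ghost number and momentum. We may therefore compute in $V^\sharp$, with convenient choices. Similar integrals appear in the ground ring recursion relations of [13].

The one-form descendants of $x$ and $y$ are $be^{\chi_+}dz$ and $be^{\chi_-}dw$. Also $x(z)\iota(0)=O(z)$, and $be^{\chi_+}(z)\,\iota(0)$ is regular. Thus we can take $\alpha=\int_0^\epsilon dz\,be^{\chi_+}(z)\,\iota(0)$, and likewise for $\beta$. The Massey product becomes the integral of
$$\big(dz\;be^{\chi_+}(z)\,y(w)+dw\;x(z)\,be^{\chi_-}(w)\big)\,\iota(0)$$
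from $(z,w)=(0,1)$ to $(1,0)$, avoiding $z=w$. Its class is given by the coefficient of the identity operator.

Up to an overall sign, the exponentials contribute $zw/(z-w)$. The remaining contractions then give
$$\frac{zw}{z-w}\left[\Big(\frac1{(z-w)w}-\frac1{zw}\Big)dz+\Big(\frac1{(w-z)z}-\frac1{zw}\Big)dw\right]=-\,d\Big(\frac z{z-w}\Big). \tag{2.9}$$
The integral is $-1$. Hence
$$r(\iota)=\pm(xy)^{-1}. \tag{2.10}$$

Since $r$ is a module map, it is injective on $\iota\partial_x\partial_y\otimes H'$. Every nonzero submodule of $H_-\otimes H'$ meets that space, so $r$ is injective. Its source and target have the same finite dimension at each momentum, so it is bijective.

Thus $A^\sharp$ is local for $x,y$, and in the same way for $x',y'$. By the Mayer–Vietoris sequence for local cohomology, it is local for the product of these two ideals, which is $(a_1,\dots,a_4)$. Restricting to equal Liouville momenta proves the claim for $A$.

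Finally, the sequence $0\to V\to\widehat V\xrightarrow{D}\widehat V\to0$ now shows that $D$ acts invertibly on the local cohomology of $\widehat A$. It also acts locally nilpotently, so that cohomology vanishes. This proves the claim.

## 3. Kodaira–Spencer Theory With Flux

Let $Y$ be $Q^\circ$ or $W^\circ$, and write $\Omega$ for its volume form. We use the Thom–Whitney version of the Dolbeault complex.

To each $I$ attach the simplex with coordinates $t_i$, $i\in I$, where $\sum t_i=1$. A form on $Y$ is a collection of algebraic forms on the products of the $U_I$ with their simplices, compatible under restriction to faces. Write $d=\partial+\bar\partial$, where $\partial$ acts along $U_I$ and $\bar\partial$ along the simplex. Replacing forms on $U_I$ by polyvectors gives an algebra $\mathcal P(Y)$. Its $\bar\partial$ cohomology is $\bigoplus H^q(Y,\Lambda^pT)$, with ghost number $p+q$.

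The momenta are the characters of a torus acting on $Y$. Let $L_I$ be the space of torus invariant one-forms on $U_I$. It is spanned by the logarithmic differentials of the invertible coordinates. The invariant $p$-forms are $\Lambda^pL_I$, and all of them are closed.

Given a Čech cocycle $B_{ij}\in\Lambda^2L_{ij}$, define on the simplex $I$
$$\eta=\sum_{j\in I}dt_j\wedge B_{ij}. \tag{3.1}$$
This closed $(2,1)$-form does not depend on the choice of $i\in I$. Define $\Delta_\eta$ by
$$(\Delta_\eta\Phi)\lrcorner\,\Omega=(\partial+\eta\wedge)(\Phi\lrcorner\,\Omega). \tag{3.2}$$
It is the divergence plus a double contraction with $\eta$, so it has order two and makes $\mathcal P(Y)$ a BV algebra. Put
$$KS(Y,\eta)=\big(\mathcal P(Y)[[u]],\ \bar\partial+u\Delta_\eta,\ \{\,,\}\big). \tag{3.3}$$
For $\eta=0$ this is Kodaira–Spencer gravity in the form used by Costello and Li [14]. The twist by a three-form is familiar from generalized complex geometry [15].

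### The Possible Fluxes

Each $U_i$ is a torus times $\mathbb C^2$. The four sets $U_{13},U_{32},U_{24},U_{41}$ are obtained by inverting one of the two remaining coordinates. Every other intersection is the full torus, whose space of invariant one-forms we call $L$.

The constant system $L$ has no higher Čech cohomology. Hence $\check H^2(L_\bullet)$ is the cokernel of
$$\bigoplus_iL/L_i\to L/L_{13}\oplus L/L_{14}\oplus L/L_{23}\oplus L/L_{24}.$$
Here $L/L_1$ maps isomorphically to the first two summands, and $L/L_2$ to the last two. So for both choices of $Y$,
$$\check H^2(L_\bullet)=0. \tag{3.4}$$

On $Q^\circ$ we have $\Lambda^2L_i=0$, so there are no coboundaries $B_{ij}$. A cocycle is determined by $B_{13},B_{32},B_{24},B_{41}$, whose sum must vanish. Each lies on the line spanned by $d\ln a_i\wedge d\ln a_j$, and these four lines span the three dimensional space $\Lambda^2L$. Thus the cocycle is unique up to scale.

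To write it down, let $q=a_1a_2-a_3a_4$ and
$$v_1=\frac{\partial_{a_2}}{a_1},\qquad v_2=\frac{\partial_{a_1}}{a_2},\qquad v_3=-\frac{\partial_{a_4}}{a_3},\qquad v_4=-\frac{\partial_{a_3}}{a_4}.$$
Since $v_i(q)=1$, the differences are tangent to $Q$. Set
$$B_{ij}=(v_j-v_i)\lrcorner\,\Omega. \tag{3.5}$$
For example, $B_{13}=-d\ln a_1\wedge d\ln a_3$. Call the resulting flux $\eta_Q$.

On $W^\circ$, let $\eta_L$ be the flux of the cocycle $dx\wedge dy/xy$ for the cover $\{x\ne0\},\{y\ne0\}$, refined to the $U_i$. Let $\eta_R$ be its primed counterpart.

### The Main Result

*At the $SU(2)$ point there are equivalences of homotopy Lie algebras*
$$\mathfrak g(\widehat V)\simeq KS(Q^\circ,\eta_Q),\qquad\qquad \mathfrak g(V)\simeq KS(W^\circ,\eta_L-\eta_R)^S, \tag{3.6}$$
*where the superscript denotes the $S$-invariant part. Both statements fail if the flux is set to zero. Moreover, the absolute BRST cohomology of $\widehat V$ is the ring $H^*(Q^\circ,\Lambda^*T)$, on which $b_0^-$ acts as a nonzero multiple of $\Delta_{\eta_Q}$.*

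Equivalent algebras induce isomorphic systems of higher products on cohomology. They also have the same formal solutions modulo gauge transformations. So (3.6) determines all the structure constants up to redefinition, as sums of trees with the single cubic vertex of (3.3).

## 4. Derivation Of The Equivalence

We first show that a BV algebra with cohomology (2.3) or (2.5) is standard on each chart. We then classify the ways of gluing the charts.

Maps of BV algebras are understood in the homotopical sense [16]. The source is replaced by a free resolution, and a $k$-simplex of maps is a map into the target tensored with polynomial forms on the $k$-simplex. All maps preserve momenta and units.

### 4.1 A Single Chart

Let $U'\subset U\subset\mathbb C^n$ be obtained by inverting coordinates, and let $L'$ be the invariant one-forms on $U'$. Let $R$ be a BV algebra whose cohomology is identified with $PV(U')$. Let $\mathcal M$ be the space of maps $PV(U)\to R$ that induce restriction on cohomology. We claim the following.

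*(i) Up to equivalence, $\mathcal M$ is independent of $U$. It is nonempty if $\Lambda^3L'=0$.*

*(ii) If $\mathcal M$ is nonempty, its components form an affine space over $\Lambda^2L'$. Each has fundamental group $L'$ and no higher homotopy.*

To prove this, we need a resolution of $PV(\mathbb C^n)=\mathbb C[z_i,\xi_i]$, where $\xi_i=\partial/\partial z_i$. Introduce parameters $p_i,\theta_i$ of ghost numbers two and one, with momenta opposite to those of $z_i,\xi_i$. Put $\Sigma_0=\sum(p_iz_i+\theta_i\xi_i)$.

Consider a series $\Sigma=\sum_m m\,\Sigma_m$ of total ghost number two and momentum zero. Here $m$ runs over the monomials in $u,p,\theta$ containing at least one $p$ or $\theta$. Impose the equation that $\Sigma_0$ satisfies,
$$(Q_B+u\Delta)\Sigma+\tfrac12\{\Sigma,\Sigma\}=\tfrac12\{\Sigma_0,\Sigma_0\}=\pm\sum_ip_i\theta_i. \tag{4.1}$$
Let $K$ be the free BV algebra on symbols $\Sigma_m$, with differential defined by (4.1). The differential squares to zero by the Jacobi identity, since the right side is constant.

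The map $K\to PV(\mathbb C^n)$ sending $\Sigma$ to $\Sigma_0$ is a quasi-isomorphism. Indeed, $K$ is the symmetric algebra on the free odd Lie algebra generated by the $\Sigma_m$ and $\Delta\Sigma_m$. Filter it by the total degree of the labels $m$ in $p,\theta$, which removes the right side of (4.1). In each degree, filter by the number of symbols, which is bounded.

The first differential then cancels $\Sigma_{um}$ against $\Delta\Sigma_m$. What remains is the symmetric algebra on the Harrison complex of $\mathbb C[p,\theta]$. As $\mathbb C[p,\theta]$ is free graded commutative, the cohomology of that complex is spanned by $\Sigma_{p_i}$ and $\Sigma_{\theta_i}$. We obtain $\mathbb C[z,\xi]$, as required.

To invert $z_j$, adjoin free generators $r,s$ with $Q_Bs=\Sigma_{p_j}r-1$. Strictly inverting $\Sigma_{p_j}$ now leaves the cohomology unchanged, and after doing so $s$ and $Q_Bs$ are a contractible pair of free generators. So this construction resolves $PV(U)$. Since $z_j$ is invertible in $H(R)$, the space of possible images of $r,s$ is contractible. Hence $\mathcal M$ is the space of solutions of (4.1) in $R$ with $[\Sigma_{p_i}]=z_i$ and $[\Sigma_{\theta_i}]=\xi_i$, whatever $U$ is.

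Now solve (4.1) in order of the ghost number $k$ of $m$. The equation gives $Q_B\Sigma_m$ in terms of earlier coefficients. The obstruction lies in $H^{3-k}(R)$, and the $j$th homotopy group of the space of choices is $H^{2-k-j}(R)$, at the appropriate momentum. There is no cohomology at negative ghost number, so only three steps matter.

For $k=1$ we choose cocycles representing the $\xi_i$. A loop of choices is $\Sigma_{\theta_i}+dt\,f_i$, where $f=\sum [f_i]\,dz_i\in L'$. The degree $-1$ map that this loop induces on cohomology is contraction with $f$. So the identification of loops with $L'$ is independent of coordinates and compatible with restriction.

For $k=2$, the choice of the $\Sigma_{p_i}$ is contractible. The $\Sigma_{\theta_i\theta_j}$ exist because $\{\xi_i,\xi_j\}=0$ in cohomology, and they are ambiguous by a two-form $B\in\Lambda^2L'$. Going around the loop $f$ shifts them by $\pm df$, which is zero.

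For $k=3$ there are only obstructions. Those for $u\theta_i$ and $p_i\theta_j$ vanish by the relations of $PV(U')$. Those for $\theta_i\theta_j\theta_l$ make up an element of $\Lambda^3L'$. A shift by $B$ changes this element by $\pm dB=0$. This proves (i) and (ii).

The components of $\mathcal M$ can be described without coordinates. For $B\in\Lambda^2L'$, give $PV(U')[t,dt]$ the flux $dt\wedge B$. Evaluation at $t=0$ and at $t=1$ gives two quasi-isomorphisms to $PV(U')$. Put
$$g_B=\mathrm{ev}_1\circ\mathrm{ev}_0^{-1}. \tag{4.2}$$
The solution $\Sigma_0$ lifts to $\Sigma_0\pm t\sum_{i<j}B(\xi_i,\xi_j)\theta_i\theta_j$. By (ii), every self-equivalence of $PV(U')$ that is trivial on cohomology is therefore homotopic to exactly one $g_B$. The same construction on a triangle gives $g_Bg_{B'}\simeq g_{B+B'}$.

### 4.2 Gluing The Charts

Let $A_I$ be the localization at $a_I$ of $\widehat A$ if $Y=Q^\circ$, and of $A^\sharp$ if $Y=W^\circ$. In both cases $\dim L_i\le2$. By (i), there are equivalences $f_i:A_i\to PV(U_i)$ inducing the identity on cohomology.

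On overlaps, $f_j\simeq g_{B_{ij}}f_i$ for unique $B_{ij}\in\Lambda^2L_{ij}$. Uniqueness makes $B_{ij}$ a cocycle. By changing the $f_i$ we can change it by any coboundary. Let $\eta$ be its flux, and let $\mathcal P_I$ be the BV algebra (3.2) built from the cover restricted to $U_I$.

For $i\in I$, evaluation at the vertex $i$ is a quasi-isomorphism $e_i:\mathcal P_I\to PV(U_I)$. On the edge $ij$ the flux is $dt_j\wedge B_{ij}$, so $e_j\simeq g_{B_{ij}}e_i$. The equivalences
$$e_i^{-1}f_i:A_i\to\mathcal P_i$$
are thus homotopic on double overlaps.

Choose such homotopies. On triple overlaps they define loops, which by (ii) form a Čech two-cocycle with values in $L_\bullet$. By (3.4) we can change the homotopies so that these loops contract. There are no further obstructions, since the higher homotopy groups vanish.

The diagrams $A_I$ and $\mathcal P_I$ are therefore equivalent, and so are their homotopy limits. The underlying complexes of these limits are the Čech complexes. The second limit is equivalent to $\mathcal P(Y)$. By §2.3, the first is equivalent to $\widehat A$ or $A^\sharp$. So that algebra is equivalent, as a BV algebra, to $(\mathcal P(Y),\Delta_\eta)$.

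### 4.3 The Value Of The Flux

Suppose that $\eta=0$. Consider the momentum of the top polyvector $\Omega^{-1}$. Polyvectors of this momentum correspond to invariant forms, on which $\partial$ vanishes identically. The classes $u^n\Omega^{-1}$ are then nonzero for all $n$.

But the semirelative cohomology at fixed momentum lies in the generalized kernel of $L_0$ and $\bar L_0$, where the ghost number is bounded. Hence the untwisted theory cannot be equivalent to the string. On $Q^\circ$ it follows that $\eta=k\eta_Q$ with $k\ne0$.

On $W^\circ$, (3.2) shows that the class of $\eta$ is $\Delta_\eta(\Omega^{-1})\lrcorner\,\Omega$. By (a),
$$b_0^-(\partial_x\partial_y\partial_{x'}\partial_{y'})\ \propto\ \iota\,\partial_{x'}\partial_{y'}-\partial_x\partial_y\,\iota',$$
with nonzero coefficient. By (2.10) and its right moving copy, we may take $\eta=k(\eta_L-\eta_R)$ with $k\neq0$.

Finally, rescaling $p$-vectors by $k^{p}$ identifies $\Delta_{k\eta}$ with $k^{-1}\Delta_\eta$. An overall factor in $\Delta$ is removed from (3.3) by rescaling $u$ and the fields. Together with (2.6), this proves the main result.

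## 5. Higher Products And Exact Solutions

### 5.1 An Example

Take the left moving $SU(2)$ generators $e=x\partial_y$, $f=y\partial_x$ and $h=x\partial_x-y\partial_y$. Their bracket in (3.3) is the Lie bracket plus their contraction with $\eta_L$. For $B=dx\wedge dy/xy$,
$$B(e,f)=-1,\qquad B(h,e)=x/y,\qquad B(h,f)=y/x.$$
Split this as $\beta_y-\beta_x$, with $\beta_x$ regular for $x\neq0$ and $\beta_y$ regular for $y\ne0$. We can take $\beta_x(h,f)=-y/x$ and the other components of $\beta_x$ zero.

The flux term in the bracket is then $\bar\partial\beta$, where $\beta$ interpolates linearly between $\beta_x$ and $\beta_y$. The ternary product induced on cohomology is the Lie algebra coboundary of $\beta$. Evaluating it for $x\ne0$ gives
$$[h,e,f]=\pm\,e(y/x)=\pm1. \tag{5.1}$$

A redefinition changes this product by a coboundary with values in the ground ring. The constants are a direct summand of that ring, and $H^3(sl_2,\mathbb C)\neq0$. So *the ternary product cannot be removed*. It is the cocycle known from Courant algebroids and the string Lie 2-algebra [17].

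### 5.2 The Beta Function To All Orders

A solution will mean a formal power series in couplings, without constant term. A field of ghost number two in (3.3) is $\Phi=\Phi_2+uf$, where $\Phi_2\in\mathcal P(Y)$ has ghost number two and $f$ has ghost number zero. Since $\Delta_\eta$ has order two,
$$(\bar\partial+u\Delta_\eta)e^{\Phi/u}=u^{-1}\Big((\bar\partial+u\Delta_\eta)\Phi+\tfrac12\{\Phi,\Phi\}\Big)e^{\Phi/u}.$$
Powers of $u$ are fixed by ghost number, so the field equation is (1.2) with
$$\rho=e^{f+\Phi_2}\lrcorner\,\Omega. \tag{5.2}$$
These forms are exactly the pure spinors that reduce to $\Omega$ at zero coupling.

First work in $V$, as in [3]. A plus modulus is a closed $S$-invariant polynomial two-form $F=\pi_F\lrcorner\,\Omega$ on $W$.

The $S$-invariant part of $H^1(W^\circ,\mathcal O)$ is $H^1(Q^\circ,\mathcal O)$. This vanishes, because a three dimensional hypersurface has depth three at its apex. We can therefore choose $g_F$, linearly in $F$ and respecting momenta, with
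$$\bar\partial(g_F\Omega)=-\eta\wedge F.$$
Let $F$ depend on the couplings, and put
$$\Phi(F)=\frac{\pi_F}{1+g_F}+u\ln(1+g_F). \tag{5.3}$$
The corresponding spinor is
$$\rho=(1+g_F)\Omega+F+\kappa,\qquad \kappa\,\Omega=\frac{F\wedge F}{2(1+g_F)}.$$
The forms $\partial(g_F\Omega)$ and $\eta\wedge\Omega$ vanish by degree. Hence
$$(d+\eta\wedge)\rho=(d+\eta\wedge)\kappa. \tag{5.4}$$
So *every $F$ with $F\wedge F=0$ gives an exact solution.*

If $F\wedge F\neq0$, let $\kappa_n$ be the term of $\kappa$ of lowest order $n$ in the couplings. It is a global polynomial function. The error in the field equation at that order is $\partial\kappa_n+\kappa_n\eta$. Its class is nonzero even after setting $u=0$: either $\partial\kappa_n$ is a nonzero global one-form, or $\kappa_n$ is constant and $[\eta]\neq0$. No correction to the field at order $n$ can cancel it. Taking $n=2$, we conclude:

*A plus modulus $F$ is the first term of an all-orders solution of closed string field theory in $V$ if and only if $F\wedge F=0$.*

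There is also a completeness statement. *Every solution containing only weights $\ell\ge0$ is gauge equivalent to some $\Phi(F)$ with $F\wedge F=0$.* These weights include all plus moduli except the four lowest tachyons.

To see this, suppose that such a solution agrees with $\Phi(F)$ below order $n$. By the preceding argument, $F\wedge F$ vanishes through order $n$. The difference of the two fields at order $n$ is then closed. At these weights the ghost number two cohomology consists of plus moduli [3]. So the difference is removed by a correction to $F$ and a gauge transformation, both of order $n$. Induction completes the proof.

### 5.3 The Cosmological Constant

Now allow the zero mode. By §2.1, the modulus $F$ maps to the one-form $\pm S\lrcorner F$ on $Q$. This form is closed and of positive degree, so it equals $d\psi$ for a polynomial $\psi(a)$. We claim that *every $\psi$, together with the smoothing of the cone to $a_1a_2-a_3a_4=\mu$, gives an exact solution.*

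On the simplex $I$ put $v=\sum t_jv_j$. Since $v(q)=1$, the formal flow $e^{\mu v}$ maps the product of $U_I$ and its simplex to the quadric $q=\mu$. These maps are compatible on faces. Let $\Omega_\mu$ and $\psi_\mu$ be the pullbacks of the residue form and of $\psi$. In chart $i$,
$$\Omega_\mu=dZ_1\,dZ_2\,dZ_3,$$
where the $Z$'s are the pullbacks of the coordinates (2.4) or their analogs.

The field $v_i$ annihilates the coordinates of chart $i$. So the term linear in $\mu$ is $d\big((v-v_i)\lrcorner\,\Omega\big)$, which by (3.5) is $\eta_Q$. Thus
$$\Omega_\mu=\Omega+\mu\,\eta_Q+\sum_{n\ge2}\mu^n\Omega^{(n)}. \tag{5.5}$$
Each $\Omega^{(n)}$ is closed and has degree $2-2n$ under the Euler field $E$ of the cone. By Cartan's formula,
$$\eta_\mu\equiv\frac{\partial\Omega_\mu}{\partial\mu}=\eta_Q+d\omega,\qquad \omega=\sum_{n\ge2}\frac{n\,\mu^{n-1}}{2-2n}\,E\lrcorner\,\Omega^{(n)}.$$

Every term of $\eta_\mu$ contains two of the $dZ$'s. Hence $\eta_\mu\wedge\Omega_\mu=0$, and $\eta_\mu\wedge d\psi_\mu$ is a closed multiple of $\Omega_\mu$. The multiples of $\Omega_\mu$ form a complex which at $\mu=0$ computes $H^*(Q^\circ,\mathcal O)$. Since $H^1(Q^\circ,\mathcal O)=0$, we can solve the linear equation
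$$d(g\,\Omega_\mu)=-\eta_\mu\wedge d\psi_\mu$$
order by order in $\mu$, with $g$ linear in $\psi$. Set
$$\rho=e^{\omega}\wedge\big((1+g)\,\Omega_\mu+d\psi_\mu\big). \tag{5.6}$$

The form in parentheses is pure, because a bivector in three variables squares to zero. Multiplication by $e^\omega$ preserves purity. Finally,
$$(d+\eta_Q\wedge)\rho=e^\omega\wedge(d+\eta_\mu\wedge)\big((1+g)\Omega_\mu+d\psi_\mu\big)=0,$$
which proves the claim.

It remains to identify the operator that $\mu$ multiplies. At its momentum, the ghost number two cohomology is spanned by $c\bar c\,e^{\sqrt2\phi}$ and $c\bar c\,\phi\,e^{\sqrt2\phi}$. The first comes from $V$. It lies in $H^2(Q^\circ,\mathcal O)$, because on $W^\circ$ neither $H^0(\Lambda^2T)$ nor $H^1(T)$ has $S$-invariant classes of weight $-2$. But $\eta_Q$ is nonzero in $H^1(Q^\circ,T)$. So, up to normalization and a multiple of the first operator, $\mu$ couples to $\phi\,e^{\sqrt2\phi}$. This realizes, to all orders in string field theory, the deformation of the cone proposed in [1].

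## 6. Some Further Comments

The plus and minus states were described in [3] as polynomials and as distributions at the apex. In (3.6) they are different Dolbeault degrees of one field on the punctured space. The plus moduli are Poisson bivectors on the cone, while $\mu$ changes its complex structure. By (5.5), the flux is the derivative of the holomorphic volume form with respect to $\mu$.

Three limitations should be noted.

(1) We have identified the homotopy Lie algebras, and hence the field equations and gauge transformations. We have not compared inner products, so we make no claim about the value of the action.

(2) Everything is at genus zero and formal in the couplings, including $\mu$. The higher genus statements of [7] are not addressed.

(3) The exactness of $F\wedge F=0$ concerns solutions generated by plus moduli. When minus moduli are also turned on, the exact equation is (1.2). We do not claim that it reduces to the equations of the cubic Lagrangian of [3].

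## Appendix A. String Vertices And BV Algebras

Here we prove (2.6). The argument applies equally to $V$, $V^\sharp$ and $\widehat V$.

We use the standard operator formalism, in which chains of spheres with disjoint coordinate discs act on states, compatibly with sewing and boundaries [5,18]. States are completed in the level as usual. This does not change the cohomology, which lies in the generalized kernel of $L_0$ and $\bar L_0$.

Let $O$ be the operad of normalized chains on the framed little discs, in positive arities. The circle of rotations gives an element $\Delta\in O(1)$ with $\Delta^2=0$. After normalization it acts as $b_0^-$ times the projector on $L_0=\bar L_0$. The homology of $O$ is the operad $BV$ [18], and $O$ is quasi-isomorphic to $BV$ [19].

**The algebra $A$.** Take a free resolution of $BV$ whose arity one part is the standard resolution of $\mathbb C[\Delta]/\Delta^2$, with generators in degrees $1,3,5,\dots$. It has quasi-isomorphisms to $BV$ and to $O$. Since the circle has no homology above degree one, after a homotopy both maps factor in arity one through $\mathbb C[\Delta]/\Delta^2$.

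Replace the arity one part by that quotient. By the Künneth formula this does not change the homology. We obtain quasi-isomorphisms $O\leftarrow\widetilde O\to BV$ preserving $\Delta$, the second surjective. The two-sided bar construction then gives natural quasi-isomorphisms of $\widetilde O$-algebras
$$V\leftarrow\mathrm{Bar}(\widetilde O,\widetilde O,V)\to\mathrm{Bar}(BV,\widetilde O,V)\equiv A. \tag{A.1}$$

**Products on $V[[u]]$.** For an operad $P$ containing $\Delta$, let
$$P^u(n)=P(n)[u_1^{-1},\dots,u_n^{-1}][[u]].$$
This is the operad of continuous multilinear operations on power series in $u$, with coefficients in $P$. Add to its differential the commutator with $u\Delta$. It acts on $(R[[u]],Q_B+u\Delta)$ for every $P$-algebra $R$.

Filtering by powers of $u$ and of the $u_i^{-1}$ shows that $\widetilde O^u\to BV^u$ is a surjective quasi-isomorphism. The $u$-linear bracket defines a map from the homotopy Lie operad to $BV^u$. That operad is cofibrant, so the map lifts to $\widetilde O^u$. Each complex in (A.1), with $u$ adjoined, thus becomes a homotopy Lie algebra. The three are equivalent, and the last is the right side of (2.6).

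**Comparison with the string products.** The inclusion $f_1:\mathfrak g(V)\to V[[u]]$ is a quasi-isomorphism of complexes. Indeed, away from the generalized kernel of $L_0$ and $\bar L_0$ both are acyclic. On that kernel the ghost number is bounded at each momentum, and the ghost zero mode gives $\ker b_0^-=\operatorname{im}b_0^-$.

We extend $f_1$ to a homotopy Lie morphism by the method used to prove uniqueness of string vertices [20]. Let $\mathcal S_n$ be the space of spheres with $n$ incoming coordinate discs, defined up to phase, and one outgoing coordinate disc. It is homotopy equivalent to the configuration space of $n$ points in the plane. The $n$th string product is an integral over a $(2n-3)$-chain in $\mathcal S_n$, namely the string vertex with its outgoing phase swept around the circle.

We seek the $n$th component $f_n$ of the morphism as the integral over a symmetric element of $C_*(\mathcal S_n)[[u]]$ of degree $2n-2$, where $u$ has degree $-2$. The morphism equation is
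$$(\partial+u\Delta)f_n=\mathcal R_n. \tag{A.2}$$
Here $\partial$ is the boundary and $\Delta$ rotates the outgoing disc. The term $\mathcal R_n$ is the difference of two sums. One sews a string vertex into an input of an earlier $f$. The other sews earlier $f$'s into the inputs of a product of $V[[u]]$. The geometric master equation, the homotopy Lie relations and the earlier equations (A.2) make $\mathcal R_n$ a cycle of degree $2n-3$.

For $n=2$, both terms represent the circle in which one input goes around the other. They cancel in homology once the string coupling is normalized. For $n\ge3$, the homology of $\mathcal S_n$ vanishes above degree $n-1$. The same is then true of $C_*(\mathcal S_n)[[u]]$, and $2n-3>n-1$.

So (A.2) can always be solved, and averaging over permutations makes the solution symmetric. This proves (2.6) for any consistent choice of string vertices.

## References

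[1] E. Witten, "Ground Ring of Two Dimensional String Theory," hep-th/9108004.

[2] I. R. Klebanov and A. M. Polyakov, "Interaction of Discrete States in Two-Dimensional String Theory," hep-th/9109032.

[3] E. Witten and B. Zwiebach, "Algebraic Structures and Differential Geometry in 2D String Theory," hep-th/9201056.

[4] E. Verlinde, "The Master Equation of 2D String Theory," Nucl. Phys. B381 (1992) 141.

[5] B. Zwiebach, "Closed String Field Theory: Quantum Action and the BV Master Equation," hep-th/9206084.

[6] B. H. Lian and G. J. Zuckerman, "New Perspectives on the BRST-Algebraic Structure of String Theory," hep-th/9211072.

[7] D. Ghoshal and C. Vafa, "$c=1$ String as the Topological Theory of the Conifold," hep-th/9506122.

[8] M. Bershadsky, S. Cecotti, H. Ooguri and C. Vafa, Commun. Math. Phys. 165 (1994) 311.

[9] B. H. Lian and G. J. Zuckerman, "From String Backgrounds to Topological Field Theories," hep-th/9512039, §§7–8.

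[10] J. L. F. Barbón, hep-th/9201064; S. Kachru, Mod. Phys. Lett. A7 (1992) 1419.

[11] S. Mukherji, S. Mukhi and A. Sen, Phys. Lett. B275 (1992) 39.

[12] A. Astashkevich and A. Belopolsky, "String Center of Mass Operator and Its Effect on BRST Cohomology," hep-th/9511111.

[13] M. Bershadsky and D. Kutasov, Nucl. Phys. B382 (1992) 213.

[14] K. Costello and S. Li, "Quantum BCOV Theory on Calabi–Yau Manifolds and the Higher Genus B-Model," arXiv:1201.4501.

[15] N. Hitchin, Quart. J. Math. 54 (2003) 281; Y. Li, hep-th/0508030.

[16] V. Hinich, "Homological Algebra of Homotopy Algebras," Comm. Algebra 25 (1997) 3291.

[17] D. Roytenberg and A. Weinstein, Lett. Math. Phys. 46 (1998) 81; J. Baez and A. Crans, Theory Appl. Categ. 12 (2004) 492.

[18] E. Getzler, Commun. Math. Phys. 159 (1994) 265; T. Kimura, J. Stasheff and A. A. Voronov, Commun. Math. Phys. 171 (1995) 1.

[19] J. Giansiracusa and P. Salvatore, Contemp. Math. 519 (2010) 115; P. Ševera, Lett. Math. Phys. 93 (2010) 29.

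[20] K. Costello and B. Zwiebach, "Hyperbolic String Vertices," arXiv:1909.00033, §2.
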